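\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\sN}{\mathcal N}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sR}{\mathcal R}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\conv}{\operatorname{conv}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

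\begin{document}

\title{Transverse $W$-Hilbert schemes, flatness, and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bielawski and Foscolo proposed to realise Coulomb branches as transverse equivariant Hilbert schemes of hypertoric varieties, and Webster has shown that this fails in general. We prove that their moduli problem is the right one once the test schemes are required to be flat over $\h^\ast/W$. It is then represented by a flat affine symplectic variety for \emph{every} $W$-invariant hypertoric variety, and every Coulomb branch of Braverman, Finkelberg, and Nakajima is a fine moduli space of this kind, with no Hamiltonian reduction.
\par
We also give a lattice condition under which the original Hilbert scheme is the correct space. It is necessary and sufficient for a single reflection, and for any $W$ above an explicit bound on the multiplicities. For ${\rm SL}_n$ with $k$ fundamental flavours the Hilbert scheme is the Coulomb branch exactly when $k\leq n-3$, so that this bound cannot be lowered by more than two.
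\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An affine hypertoric variety $X$ of dimension $2n$ carries a Hamiltonian action of an $n$-dimensional torus $T$, with moment map $\mu:X\to\h^\ast$. It is determined by a finite multiset $\sN$ of affine functions $\ell_i=\chi_i-c_i$ on $\h^\ast$, where the $\chi_i$ are primitive cocharacters of $T$. Let $W$ be a finite group of automorphisms of $T$ generated by reflections. Following Bielawski and Foscolo \cite{BF}, we call $X$ \emph{$W$-invariant} if it is equipped with a Hamiltonian action of $T\rtimes W$, and \emph{strongly $W$-invariant} if this action comes from a $W$-stable choice of $\sN$.
\par
For a scheme $Z$ over $\h^\ast/W$, let $F_X(Z)$ be the set of $W$-equivariant morphisms $Z\times_{\h^\ast/W}\h^\ast\to X$ over $\h^\ast$. This functor is represented by the transverse Hilbert scheme $W\text{-}\Hilb_\mu(X)$, whose main component is denoted by $\Hilb^W_\mu(X)$. The main theorem of \cite{BF} asserts that, for strongly $W$-invariant $X$, these two schemes coincide, and are symplectic and flat over $\h^\ast/W$. It also asserts that the Coulomb branch $\sM_C(G^\vee,V)$ of \cite{BFN} is $\Hilb^W_\mu(X(G,V))$, where $T$ is a maximal torus of $G$ and $X(G,V)$ is defined by the weights of $V$. If $G$ has direct ${\rm SO}_{2k+1}$-factors, a Poisson quotient of a larger Hilbert scheme is used instead.
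\par
Webster \cite{Web} has found counterexamples to this theorem. He describes $\C[\Hilb^W_\mu(X)]$ in terms of the nil-Hecke algebra, and he constructs Coulomb branches by blowing up toric compactifications and passing to an affinisation. As he points out, the latter is not a realisation as a moduli space. This raises two questions. Is there a moduli interpretation valid for all $X$? And for which $X$ is $\Hilb^W_\mu(X)$ itself the right space?
\par
To state our answers we need some terminology. Let $\Lambda$ be the character lattice of $T$. A \emph{root} is a primitive linear form $\alpha:\Lambda\to\Z$ which vanishes on a reflection hyperplane. For $z\in\h^\ast$, let $\sN_z$ be the multiset of those $\chi_i$ for which $\ell_i(z)=0$, and let $\Lambda_z\subset\Lambda$ be their common kernel. A sum $\kappa+\nu$ in $\Lambda$ is \emph{conformal} at $z$ if $\chi(\kappa)\chi(\nu)\geq0$ for all $\chi\in\sN_z$. An element of $\Lambda\setminus\Lambda_z$ is \emph{indecomposable} at $z$ if it is not a conformal sum of two elements of $\Lambda\setminus\Lambda_z$. The following condition amounts to a finite check:
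\begin{itemize}
\item[(L)] whenever a root $\alpha$ vanishes at $z$, either $\alpha(\Lambda_z)=\Z$, or $\alpha(\Lambda_z)=0$ and $|\alpha(\lambda)|\leq1$ for all $\lambda$ which are indecomposable at $z$.
\end{itemize}

\begin{theorem*}
\begin{enumerate}
\item Let $X$ be any $W$-invariant hypertoric variety. The restriction of $F_X$ to flat $\h^\ast/W$-schemes is represented by an affine symplectic variety $M(X)$, flat over $\h^\ast/W$. The natural birational morphism $M(X)\to\Hilb^W_\mu(X)$ is an isomorphism if and only if $\Hilb^W_\mu(X)$ is flat.
\item Let $G$ be a connected reductive group and $V$ a representation of $G^\vee$. If $G$ has no direct ${\rm SO}_{2k+1}$-factor, then $\sM_C(G^\vee,V)\simeq M(X(G,V))$ as Poisson varieties. For arbitrary $G$, the Coulomb branch represents, on flat schemes, the subfunctor of $F_{X(G,V)}$ defined by the congruences \eqref{congruence}.
\item Let $X$ be strongly $W$-invariant, and let $X^{(k)}$ be defined by $k$ copies of $\sN$. The following are equivalent:
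\begin{itemize}
\item[(a)] condition {\rm(L)} holds;
\item[(b)] $\Hilb_\mu^{\langle s\rangle}(X)$ is flat for every reflection $s\in W$;
\item[(c)] $\Hilb^W_\mu(X^{(k)})$ is flat for every $k\geq1$;
\item[(d)] $\Hilb^W_\mu(X^{(k)})$ is flat for one $k$ exceeding the number of reflections in $W$.
\end{itemize}
\item If $X$ is strongly $W$-invariant and $\Hilb^W_\mu(X)$ is flat, then it remains flat when $\sN$ is replaced by a $W$-stable submultiset.
\end{enumerate}
\end{theorem*}

Part (1) drops the hypothesis of strong invariance, without which flatness and normality were left open in \cite{BF}. It requires neither a representation nor a polarisation. In particular, it applies to those hypertoric varieties attached in \cite{BF} to quaternionic representations which are $W$-invariant. We do not compare the resulting spaces with those of \cite{BDFRT,Tel2}.
\par
We prove (3) in a sharper form: flatness is equivalent to (L) as soon as the multiplicity of each $\ell_i$ exceeds the number of reflections which move $\chi_i$ (Theorem \ref{necessary}). One would like to omit this hypothesis, but the resulting statement is false. For $G^\vee={\rm SL}_n$ with $k\geq1$ copies of $\C^n$, condition (L) fails and the hypothesis reads $k\geq n$, while the Hilbert scheme is flat precisely for $k\leq n-3$ (Theorem \ref{SLn}). We also decide flatness for all smooth strongly $W$-invariant $X$ (Theorem \ref{smooth}), and list the representations of simple groups which satisfy (L) (Proposition \ref{simple}). We do not classify the remaining flat cases of small multiplicity, nor the additional components of $W\text{-}\Hilb_\mu(X)$.
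\par
The proofs owe much to earlier work. Reduction to codimension one and the use of leading terms come from \cite{BFN}. Our main tool, an explicit basis built from straight paths through the affine root hyperplanes, is modelled on Webster's presentation of Coulomb branch algebras \cite{WebK}. Auxiliary mass parameters and the section appearing in \eqref{congruence} are used by Teleman \cite{Tel1}; see also Klyuev's residue description \cite{Kly}. For $V=0$, \eqref{congruence} is the condition which singles out the universal centraliser in \cite{DG} and \cite[\S2.4]{Ngo}. Generators coming from the fan cut out by weights \emph{and} roots appear in \cite{BFN,HS,Wee}, and for quivers the identification of the Hilbert scheme with the Coulomb branch already follows from Weekes' minuscule generators \cite{Wee}. The fan in (L) is cut out by the weights alone, which is what makes a converse possible.

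\vspace{3mm}

\textbf{Plan of the paper.}
In \S\ref{divided} we express $\C[\Hilb^W_\mu(X)]$ through divided differences and compute it in codimension one. Part (1) is proved in \S\ref{flatH} (Theorem \ref{represent}) and part (2) in \S\ref{Coulomb} (Theorem \ref{BFN}). Section \ref{flatness} contains the proofs of (3) and (4), and \S\ref{examples} treats simple gauge groups.

\begin{remark}
We work over $\C$. Symplectic varieties are meant in the sense of \cite{Beau}, and flatness of a Hilbert scheme refers to its morphism to the corresponding quotient of $\h^\ast$. From \cite{BF} we use only general facts which precede, and do not depend on, its main theorem.
\end{remark}

\section{Transverse Hilbert schemes and divided differences\label{divided}}

Put $S=\C[\h^\ast]$ and $J=S^W$, let $K$ be the fraction field of $S$, and write $K[\Lambda]=\bigoplus_{\lambda}Kt^\lambda$. The variety $X$ is symplectic, with coordinate ring \cite[\S5]{BF}
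\begin{equation}
A=\bigoplus_{\lambda\in\Lambda}Sx_\lambda\subset K[\Lambda],\qquad x_\lambda=t^\lambda\prod_i\ell_i^{\chi_i(\lambda)_+},\label{A}
\end{equation}
where $a_\pm=\max(\pm a,0)$. Its symplectic form is $\omega=\sum d\log t_j\wedge dz_j$ in dual coordinates. If $X$ is $W$-invariant, then $W$ acts on $K[\Lambda]=K\otimes_SA$, with $w(x_\lambda)\in\C^\ast x_{w\lambda}$, and each $w$ permutes the $\ell_i$ up to sign. In the strongly invariant case there are no signs, and $w(t^\lambda)=t^{w\lambda}$.
\par
Let $R$ be the set of roots. Since a root $\alpha$ is primitive, its reflection has the form $s_\alpha\lambda=\lambda-\alpha(\lambda)\alpha^\vee$ with $\alpha^\vee\in\Lambda$, and we obtain a root datum. Let $Q\subset\Lambda$ be spanned by the $\alpha^\vee$. Fix positive roots $R_+$ and put
$$\delta=\prod_{\alpha\in R_+}\alpha,\qquad \partial_\alpha=\alpha^{-1}(1-s_\alpha),\qquad \partial_0=\sum_{w\in W}w\circ\delta^{-1}.$$
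The subring of $K\rtimes W$ generated by $S$ and the $\partial_\alpha$ is the nil-Hecke algebra
\begin{equation}\End_J(S)=S\partial_0S,\label{nilHecke}\end{equation}
see \cite{Dem,KK}. As $S$ is free over $J$, Morita theory gives $N=S\otimes_JN^W$ for every module $N$ over this algebra.

\begin{definition} We denote by $B$ the smallest subring of $K[\Lambda]$ which contains $A$ and is stable under all $\partial_\alpha$.\end{definition}

By the Leibniz rule, $B$ is generated over $S$ by the elements $\Theta(x_\lambda)$ with $\Theta\in\End_J(S)$. For a $J$-algebra $C$, the set $F_X(C)$ consists of equivariant $S$-algebra homomorphisms $A\to S\otimes_JC$. The next statement is a form of Webster's description \cite{Web}.

\begin{proposition}\label{HilbB}
If $\delta^2$ is not a zero divisor in $C$, then every element of $F_X(C)$ extends uniquely to $B$, and $F_X(C)=\Hom_J(B^W,C)$. Consequently $\Hilb^W_\mu(X)=\Spec B^W$.
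\end{proposition}
\begin{proof}
The ring $S\otimes_JC$ embeds in its localisation at $\delta$ and is stable there under the $\partial_\alpha$. Extend $\varphi\in F_X(C)$ to $A[\delta^{-1}]$. The preimage of $S\otimes_JC$ contains $A$ and is stable under the $\partial_\alpha$, so it contains $B=S\otimes_JB^W$. This proves the first claim. The ring $\C[\Hilb^W_\mu(X)]$ is the quotient of $\C[W\text{-}\Hilb_\mu(X)]$ by its $\delta^2$-power torsion, so it has the same universal property as $B^W$.
\end{proof}

\subsection{Localisation}

\begin{lemma}\label{local}
For a prime ideal $\q\subset S$, the localisation $B_\q$ is the smallest subring of $K[\Lambda]$ which contains $A_\q$ and is stable under the $\partial_\alpha$ with $\alpha\in\q$.
\end{lemma}
\begin{proof}
Call the latter ring $B^\q$. If $\alpha\in\q$, then $s_\alpha$ preserves $\q$. Denominators in $B_\q$ can thus be taken $s_\alpha$-invariant, and $\partial_\alpha$ preserves $B_\q$. Hence $B^\q\subset B_\q$. Conversely, $\bigcap_\q B^\q$ contains $A$ and is $W$-stable. It is stable under every $\partial_\alpha$, because $\alpha$ is invertible in $B^\q$ when $\alpha\notin\q$. Therefore it contains $B$.
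\end{proof}

In particular $B_\p=A_\p$ for a prime $\p$ of height one which is not generated by a root. If $\alpha(\kappa)=0$, then $s_\alpha(x_\kappa)=\pm x_\kappa$. We call $\alpha$ \emph{admissible} if the sign is $+$ for all such $\kappa$. For strongly $W$-invariant $X$ every root is admissible.
\par
Fix a root $\alpha$ and $\nu\in\Lambda$ with $\alpha(\nu)=1$, and put
$$x=x_\nu,\qquad y=s_\alpha(x),\qquad v=(x-y)/\alpha,\qquad E=\bigoplus_{\alpha(\kappa)=0}S_{(\alpha)}x_\kappa .$$
The only $\ell_i$ which are not units of $S_{(\alpha)}$ are those equal to $\pm\alpha$; let $m$ be their number. It follows that $E$ is a Laurent polynomial ring over $S_{(\alpha)}$, that $A_{(\alpha)}=E[x,y]$, and that $xy\in\alpha^mE^\times$.

\begin{lemma}\label{rankone}
If $\alpha$ is not admissible, then it is invertible in $B_{(\alpha)}$. If $\alpha$ is admissible, then $B_{(\alpha)}=E[y,v]$, and this ring is spanned over $E$ by the $v^k$ and $yv^k$, $k\geq0$.
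\end{lemma}
\begin{proof}
In the first case $\partial_\alpha x_\kappa=2x_\kappa/\alpha$ for a unit $x_\kappa$ of $E$. In the second case $\partial_\alpha$ preserves $E$, and $\partial_\alpha y=-v$, $\partial_\alpha v=0$. Now use Lemma \ref{local} and the relation $y^2+\alpha vy=xy\in E$.
\end{proof}

\section{The flat Hilbert scheme\label{flatH}}

In this section $X$ is an arbitrary $W$-invariant hypertoric variety, and $\p$ runs over the primes of height one in $S$.

\begin{definition} We put $\hat B=\bigcap_\p B_\p\subset K[\Lambda]$ and $M(X)=\Spec\hat B^W$.\end{definition}

As in Lemma \ref{local}, $\hat B$ is stable under $W$ and the $\partial_\alpha$, so $\hat B=S\otimes_J\hat B^W$. By Lemma \ref{rankone} it is an algebra over the ring $S'$ obtained from $S$ by inverting the inadmissible roots.

\begin{lemma}\label{extend}
Let $B'\subset K[\Lambda]$ be an $S$-subalgebra and $N$ a flat $S$-algebra. Every $S$-algebra homomorphism $\varphi:B'\to N$ extends uniquely to $\bigcap_\p B'_\p$.
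\end{lemma}
\begin{proof}
For $b\in\bigcap B'_\p$, the ideal $\{f\in S;\,fb\in B'\}$ lies in no $\p$, so it contains two coprime nonzero elements $f,g$. By flatness, $f$ is not a zero divisor on $N$, and $g$ is not one on $N/fN$. Hence $g\varphi(fb)=f\varphi(gb)$ shows that $\varphi(fb)/f\in N$.
\end{proof}

The main task is to show that $\hat B$ is itself flat and finitely generated.

\subsection{Leading terms}
Fix a rational $W$-invariant scalar product on $\Lambda_\R=\Lambda\otimes\R$. Choose a small $p\in\Lambda_\R$ on which $R_+$ is positive, and which lies outside a countable union of hyperplanes, so that:
\begin{itemize}
\item the \emph{height} $h(\lambda)=|\lambda+p|$ is injective on $\Lambda$;
\item for every $\lambda\in\Lambda$, a point where the open segment from $-p$ to $\lambda$ meets an affine root hyperplane $\{\alpha=k\}$, $k\in\Z$, lies on no other such hyperplane, and no $\chi_i$ takes a value in $\frac12+\Z$ there.
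\end{itemize}
The \emph{leading term} of $\sum b_\lambda x_\lambda\in K[\Lambda]$ is the nonzero term of greatest height. For $\alpha\in R_+$, the number of hyperplanes $\{\alpha=k\}$ met by the above segment is
$$d_\alpha(\lambda)=\begin{cases}\alpha(\lambda)&\text{if }\alpha(\lambda)\geq0,\\ -\alpha(\lambda)-1&\text{if }\alpha(\lambda)<0.\end{cases}$$
We put $e_\lambda=\prod_{\alpha\in R_+}\alpha^{d_\alpha(\lambda)}$.

\begin{lemma}\label{bound}
If $b_\lambda x_\lambda$ is the leading term of an element of $\hat B$, then $e_\lambda b_\lambda\in S'$.
\end{lemma}
\begin{proof}
The poles of $b_\lambda$ lie along roots. Let $\alpha\in R_+$ be admissible. By Lemma \ref{rankone}, $B_{(\alpha)}$ is spanned over $S_{(\alpha)}$ by the $x_\kappa v^k$ and $x_\kappa yv^k$, where $\alpha(\kappa)=0$. Their leading terms are $x_\kappa x^k/\alpha^k$ and $\pm x_\kappa y^{k+1}/\alpha^k$. Up to units these are the $x_\lambda/\alpha^{d_\alpha(\lambda)}$, with each $\lambda$ occurring once. Hence $b_\lambda$ has a pole of order at most $d_\alpha(\lambda)$ along $\alpha$.
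\end{proof}

\subsection{A basis}
Let $\xi\in\Lambda_\R$ be such that no $\chi_i(\xi)$ lies in $\frac12+\Z$, and let $n_i(\xi)$ be the integer nearest to $\chi_i(\xi)$. Define
$$x^\xi_\lambda=t^\lambda\prod_i\ell_i^{(\chi_i(\lambda)-n_i(\xi))_+},\qquad A^\xi=\bigoplus_\lambda Sx^\xi_\lambda,\qquad \hat B^\xi=\bigcap_\p A^\xi B_\p .$$
Then $A^{-p}=A$ and $t^\kappa A^\xi=A^{\xi+\kappa}$. Multiplication by
$$\phi(\xi,\xi')=\prod_i\ell_i^{(n_i(\xi')-n_i(\xi))_+}$$
maps $A^{\xi'}$ into $A^\xi$, and hence $\hat B^{\xi'}$ into $\hat B^\xi$.

\begin{lemma}\label{wall}
Suppose that $\alpha(\xi)=k\in\Z$. There is a $c\in K^\times$ such that, for $\sigma=c\,t^{k\alpha^\vee}s_\alpha$, the operator $\nabla=\alpha^{-1}(1-\sigma)$ preserves $\hat B^\xi$. If $X$ is strongly $W$-invariant, one can take $c=1$.
\end{lemma}
\begin{proof}
Write $s=s_\alpha$. The exponent of $\ell_i$ in $x^\xi_\lambda/x_\lambda$ is
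$$\tfrac12\bigl(|\chi_i(\lambda)-n_i(\xi)|-|\chi_i(\lambda)|\bigr)-\tfrac12n_i(\xi).$$
The first part does not change when $\ell_i$ changes sign, and the second does not depend on $\lambda$. Since $s$ permutes the $\ell_i$ up to sign, $c\,s(A^\xi)=A^{s\xi}=A^{\xi-k\alpha^\vee}$ for some $c\in K^\times$. Thus $\sigma(A^\xi)=A^\xi$. The operator $\sigma^2$ is multiplication by an element of $K$, which must then be a unit of $S$. After rescaling $c$ by a constant, $\sigma^2=1$.
\par
Choose $\kappa\in\Lambda$ with $\alpha(\kappa)=k$. Then $\sigma(t^\kappa)=ft^\kappa$ with $f\in K$ and $fs(f)=1$. So $f$ is a unit of $S_{(\alpha)}$ congruent to $\pm1$ modulo $\alpha$, and we fix the sign of $c$ so that $f\equiv1$. In the strongly invariant case $c=1$ has these properties, with $f=1$.
\par
Since $\sigma(ab)=\sigma(a)s(b)$, we have $\sigma(A^\xi B_{s\p})=A^\xi B_\p$. Therefore $\nabla(\hat B^\xi)\subset A^\xi B_\p$ for $\p\neq(\alpha)$. Finally, $n_i(\xi)=\chi_i(\kappa)$ whenever $\ell_i=\pm\alpha$, so $A^\xi B_{(\alpha)}=t^\kappa B_{(\alpha)}$. This module is preserved by $\nabla$, because
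\[\nabla(t^\kappa b)=t^\kappa\Bigl(\partial_\alpha b+\frac{1-f}{\alpha}\,s(b)\Bigr).\qedhere\]
\end{proof}

Given $\lambda\in\Lambda$, let $\xi_1,\dots,\xi_r$ be the successive points where the open segment from $-p$ to $\lambda$ meets affine root hyperplanes. Let $\nabla_1,\dots,\nabla_r$ be the corresponding operators, formed with positive roots. As $t^\lambda\in\hat B^\lambda$, we obtain an element
\begin{equation}
m_\lambda=\phi(-p,\xi_1)\,\nabla_1\,\phi(\xi_1,\xi_2)\,\nabla_2\cdots\nabla_r\,\phi(\xi_r,\lambda)\,t^\lambda\ \in\ \hat B.\label{mlambda}
\end{equation}
No compatibility between the signs chosen at different hyperplanes is needed. This is why strong invariance plays no role.

\begin{proposition}\label{basis}
The leading term of $m_\lambda$ is $x_\lambda/e_\lambda$, and the $m_\lambda$ form a basis of $\hat B$ over $S'$. If $x_\kappa$ occurs in $m_\lambda$, then
\begin{equation}\kappa+p\in\conv W(\lambda+p),\qquad \kappa\in(\lambda+Q)\cap\conv W\lambda.\label{support}\end{equation}
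\end{proposition}
\begin{proof}
Expand \eqref{mlambda}. Each $n_i$ is monotone along the segment, so the product of all the factors $\phi$ is $\prod\ell_i^{\chi_i(\lambda)_+}$. Hence the term containing no $\sigma$ is $x_\lambda/e_\lambda$. Any other term lies in $Kt^\kappa$, where $\kappa$ is the end point of the path obtained by folding the segment along some of the hyperplanes. This path starts at $-p$, its velocities lie in $W(\lambda+p)$, and it is not straight. Thus $\kappa+p\in\conv W(\lambda+p)$ and $h(\kappa)<h(\lambda)$.
\par
Moreover $\kappa\in\lambda+Q$, and $\kappa$ is within $2|p|$ of $\conv W\lambda$. Inside $\lambda+Q\otimes\R$ this polytope is given by $\varpi(w\kappa-\lambda^+)\leq0$, where $\lambda^+\in W\lambda$ is dominant, $w\in W$, and $\varpi$ runs over the fundamental weights. The left sides are integers on $\lambda+Q$. Therefore $\kappa\in\conv W\lambda$ once $2|p||\varpi|<1$ for all $\varpi$.
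\par
The $m_\lambda$ have distinct leading exponents, so they are independent. They span $\hat B$ by Lemma \ref{bound} and induction on the height.
\end{proof}

\begin{proposition}\label{fingen} The ring $\hat B$ is finitely generated.\end{proposition}
\begin{proof}
We adapt \cite[\S6]{BFN}. Divide $\Lambda_\R$ into finitely many closed rational polyhedral cones, on each of which no $\chi_i$ and no root changes sign and all scalar products are nonnegative. Choose finitely many nonzero generators $\nu$ of the monoid of lattice points of each cone. For $\nu=w\nu^+$, with $\nu^+$ dominant, put $b_\nu=w(m_{\nu^+})$. This element is supported in $\conv W\nu$, and the coefficient of $x_\nu$ is a nonzero constant times $\prod_{\alpha\in R_+}\alpha^{-|\alpha(\nu)|}$.
\par
Given $\lambda$, take a cone which contains $\lambda$ and lies in the closed Weyl chamber of $\lambda+p$, and write $\lambda$ in terms of its generators. For all but finitely many $\lambda$ some generator $\nu$ occurs at least twice. Put $\lambda'=\lambda-\nu$. Every root has the same sign on $\lambda'$ as on $\lambda$. Hence $e_\lambda=e_{\lambda'}\prod_{\alpha\in R_+}\alpha^{|\alpha(\nu)|}$. We also have $x_\lambda=x_{\lambda'}x_\nu$ and $h(\lambda')<h(\lambda)$. If $x_\kappa$ occurs in $m_{\lambda'}$ and $x_{\kappa'}$ in $b_\nu$, then \eqref{support} gives
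$$|\kappa+p+\kappa'|^2\leq|\lambda'+p|^2+2(\lambda'+p,\nu)+|\nu|^2=h(\lambda)^2.$$
Equality forces $\kappa=\lambda'$, and then $\kappa'=\nu$, since $\lambda'+p$ is regular. So $m_{\lambda'}b_\nu$ has the same leading term as $m_\lambda$, up to a constant. By induction on the height, $\hat B$ is generated over $S'$ by the $b_\nu$ and finitely many $m_\lambda$.
\end{proof}

\subsection{Representability and symplectic structure}

\begin{theorem}\label{represent}
$M(X)$ is an affine symplectic variety. It is flat over $\h^\ast/W$, with image the complement of the inadmissible reflection hyperplanes, and it represents $F_X$ on flat $\h^\ast/W$-schemes. The birational morphism $M(X)\to\Hilb^W_\mu(X)$ is an isomorphism if and only if $\Hilb^W_\mu(X)$ is flat.
\end{theorem}
\begin{proof}
Finite generation, flatness and the description of the image follow from Propositions \ref{basis} and \ref{fingen}. If $C$ is a flat $J$-algebra, then Proposition \ref{HilbB} and Lemma \ref{extend} give $F_X(C)=\Hom_J(\hat B^W,C)$. If $B$ is flat, then Lemma \ref{extend} with $N=B$ gives $\hat B=B$.
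\par
Let $\alpha$ be admissible and $s=s_\alpha$. In the notation of Lemma \ref{rankone}, put $a=x+y$ and $c=\alpha^2$. Since $xy$ is $s$-invariant and $s$ acts trivially on $E/\alpha E$, we have $xy=c^le$ with $e$ a unit of $E^s$. Thus
\begin{equation}B_{(\alpha)}^s=E^s[a,v]/(a^2-cv^2-4c^le).\label{Dsurface}\end{equation}
This hypersurface is regular in codimension one, hence normal. The other $B_\p$ are localisations of $A$. So $\hat B^W$ is the intersection of the field $\C(X)^W$ with a family of normal rings, and it is normal.
\par
The quotient $X/W$ is a symplectic variety \cite[Prop.~2.4]{Beau}, and $A\subset\hat B$ gives a birational morphism $M(X)\to X/W$. Hence, as in \cite{Bell}, $\omega$ is regular on every resolution of $M(X)$. It remains to show that $\omega^n$ vanishes on no divisor of $M(X)$. By flatness, the generic point of a divisor lies over a point of codimension at most one. There $M(X)$ is \'etale locally isomorphic either to $X$ or to \eqref{Dsurface}. In the second case $\omega^n$ is a constant multiple of $d\log x\wedge d\alpha\wedge\eta$. Here $\eta$ is the product of the $d\log x_\kappa$, for $\kappa$ in a basis of $\ker\alpha$, and of the differentials of $n-1$ invariant linear coordinates. Modulo $d\alpha$ and the factors of $\eta$ we have $d(xy)=0$, so $\alpha\,dv=a\,d\log x$. Therefore $\omega^n$ is a constant multiple of the Poincar\'e residue $a^{-1}dv\wedge dc\wedge\eta$, which has no zeros on the regular locus of \eqref{Dsurface}.
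\end{proof}

\section{Coulomb branches as flat Hilbert schemes\label{Coulomb}}

Let $T$ be a maximal torus of a connected reductive group $G$, with Weyl group $W$, and let $V$ be a representation of $G^\vee$. The strongly $W$-invariant variety $X=X(G,V)$ has coordinate ring $A=\bigoplus Sr_\lambda$, where
$$r_\lambda=\epsilon_\lambda t^\lambda,\qquad \epsilon_\lambda=\prod_\chi\chi^{\chi(\lambda)_+},$$
and $\chi$ runs over the nonzero weights of $V$, with multiplicities. Thus $r_\lambda$ is a positive multiple of $x_\lambda$. A root $\beta$ of $G^\vee$ either belongs to $R$ or is twice an element of $R$. We call $\beta$ \emph{divisible} in the second case. Such roots come only from direct ${\rm SO}_{2k+1}$-factors of $G$ \cite[\S4.1]{BF}.

\begin{theorem}\label{BFN}
For every flat $J$-algebra $C$, the morphisms $\Spec C\to\sM_C(G^\vee,V)$ over $\h^\ast/W$ correspond naturally to those $\varphi\in F_X(C)$ which satisfy
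\begin{equation}\varphi(r_{\beta^\vee})\equiv\epsilon_{\beta^\vee}\pmod\beta\qquad\text{for all divisible roots $\beta$.}\label{congruence}\end{equation}
If there are no divisible roots, then $\sM_C(G^\vee,V)\simeq M(X)$ as Poisson varieties.
\end{theorem}
\begin{proof}
Let $\sR\to{\rm Gr}$ be the variety of triples over the affine Grassmannian of $G^\vee$, and let $\sH$ be its torus-equivariant Borel--Moore homology. We use the following facts from \cite[\S\S4--5]{BFN}.
\begin{itemize}
\item[(i)] $\sH=S\otimes_J\C[\sM_C(G^\vee,V)]$ is free over $S$.
\item[(ii)] Sending $r_\lambda$ to the class of the fibre of $\sR$ over the fixed point $\lambda\in{\rm Gr}$ defines an equivariant embedding of rings $A\subset\sH$. It becomes an isomorphism after inverting $\delta$, and the Poisson brackets on the invariants then agree.
\item[(iii)] Restriction to the zero section, followed by pushing forward to a point, is an $S$-linear map $\sH\to S$ with $r_\lambda\mapsto\epsilon_{-\lambda}$.
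\end{itemize}
Take the Iwahori subgroup corresponding to the alcove of $-p$. Its orbit through $\lambda$ is an affine space, with $d_\beta(\lambda)$ weights $\pm\beta$ for each positive root $\beta$ of $G^\vee$. Over this orbit $\sR$ is a vector bundle, and the classes of the closures of these bundles form a basis of $\sH$. The other fixed points in the closure of the orbit are obtained from $\lambda$ by successive reflections towards $-p$, so they have smaller height. By the localisation theorem, the basis elements therefore have leading terms
\begin{equation}\pm r_\lambda\Big/\prod_{\beta>0}\beta^{d_\beta(\lambda)}.\label{Iwahori}\end{equation}
\par
For a divisible root $\beta$ we claim that $g_\beta=(r_{\beta^\vee}-\epsilon_{\beta^\vee})/\beta$ lies in $\sH$. The fixed points $0$ and $\beta^\vee$ are joined by an invariant projective line with weights $\pm\beta$. The complement of $0$ in this line lies in a single $G^\vee[[t]]$-orbit, so $\sR$ is a vector bundle over it. Let $\gamma\in\sH$ be the class of the closure of this bundle. Then $r_{\beta^\vee}\pm\beta\gamma$, for a suitable sign, comes from the fibre over $0$, i.e.\ it is an element $f\in S$. By (iii), $f\equiv\epsilon_{-\beta^\vee}=s_\beta(\epsilon_{\beta^\vee})\equiv\epsilon_{\beta^\vee}$ modulo $\beta$. This proves the claim.
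\par
Let $B'\subset\sH$ be the smallest subring which contains $A$ and these $g_\beta$ and is stable under all $\partial_\alpha$. Then $B'_\p=\sH_\p$ for every $\p$ of height one. This is clear if $\p$ is not generated by a root. For $\p=(\beta)$ with $\beta>0$, it suffices to find elements of $B'_\p$ with the leading terms \eqref{Iwahori}, up to units. If $\beta\in R$, they are given in the proof of Lemma \ref{bound}. If $\beta=2\alpha$, we take $r_\kappa(\partial_\alpha g_\beta)^k$ and $r_\kappa g_{-\beta}(\partial_\alpha g_\beta)^k$ with $\alpha(\kappa)=0$. Their leading exponents are $\kappa+k\beta^\vee$ and $\kappa-(k+1)\beta^\vee$, with poles of order $2k$ and $2k+1$, as required.
\par
Since $\sH$ is free, $\sH=\bigcap_\p B'_\p$. The proof of Proposition \ref{HilbB} shows that $\varphi\in F_X(C)$ extends to $B'$ exactly when \eqref{congruence} holds, and Lemma \ref{extend} then extends it uniquely to $\sH$. Without divisible roots, $B'=B$ and $\sH=\hat B$.
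\end{proof}

\section{Flatness of $\Hilb^W_\mu(X)$\label{flatness}}

From now on $X$ is strongly $W$-invariant, and we take $c=1$ in Lemma \ref{wall}. By Theorem \ref{represent}, $\Hilb^W_\mu(X)$ is flat if and only if $B=\hat B$. We call $X$ \emph{central} if all $c_i$ vanish. For $z\in\h^\ast$ let $W_z$ be its stabiliser and $X_z$ the central variety defined by $\sN_z$.

\begin{lemma}\label{central}
$\Hilb^W_\mu(X)$ is flat if and only if $\Hilb_\mu^{W_z}(X_z)$ is flat for all $z$.
\end{lemma}
\begin{proof}
Translate $z$ to the origin. By Lemma \ref{local}, the localisation of $B$ at $z$ becomes the localisation at $0$ of the ring $B$ of $(X_z,W_z)$. If the latter localisation is flat, then Lemma \ref{extend} shows that the module $\hat B/B$ of $(X_z,W_z)$ vanishes at $0$. Since this module is graded, it is then zero.
\end{proof}

For central $X$, the words conformal and indecomposable refer to $z=0$. The lattice $\Lambda_0$ is saturated and $W$-stable, so $\alpha(\Lambda_0)\neq0$ if and only if $\alpha^\vee\in\Lambda_0$. Let $R_0$ be the set of such roots and $R_1$ its complement. These are mutually orthogonal $W$-stable subsystems. For $\alpha\in R_0$, the group $\alpha(\Lambda_0)$ is $\Z$ or $2\Z$, and we put
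\begin{equation}g_\alpha=(1-t^{\alpha^\vee})/\alpha=t^\nu\partial_\alpha(t^{-\nu}),\qquad\text{where }\alpha(\nu)=1.\label{galpha}\end{equation}
In particular $g_\alpha\in B$ if $\alpha(\Lambda_0)=\Z$.

\subsection{A sufficient condition}

\begin{theorem}\label{sufficient}
Let $X$ be central. Suppose that $g_\alpha\in B$ for all $\alpha\in R_0$, and that $|\alpha(\nu)|\leq1$ for all $\alpha\in R_1$ and all indecomposable $\nu$. Then $B=\hat B$.
\end{theorem}
\begin{proof}
It suffices to find, for each $\lambda$, an element of $B$ with leading term $x_\lambda/e_\lambda$. The extended affine Weyl group $\Lambda\rtimes W$ acts on $\Lambda_\R$, and on $K[\Lambda]$ through the operators $t^\nu w$. Let $\mathfrak a$ be the alcove containing $-p$ and $\Omega$ its stabiliser. Call the reflection $\sigma$ in a wall of $\mathfrak a$, with root $\alpha$, \emph{allowed} if the wall contains $0$ or if $\alpha\in R_0$. For a suitable sign of $\alpha$, the operator $\nabla_\sigma=\alpha^{-1}(1-\sigma)$ is then $\partial_\alpha$ or $\partial_\alpha+g_\alpha s_\alpha$. Hence it preserves $B$.
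\par
Write $\lambda$ as a sum of pairwise conformal $\nu_1,\dots,\nu_k$, each of which is indecomposable or lies in $\Lambda_0$. The allowed reflections generate the product of the Weyl group of $R_1$ and the affine Weyl group of $R_0$. By the hypothesis on $R_1$, this group moves $\nu_j$ into the closure of $\mathfrak a$. Every lattice point of that closure lies in $\Omega(0)$. Therefore $t^{\nu_j}=y_j\pi_jy_j'$, where $y_j,y_j'$ are products of allowed reflections and
$$\pi_j=t^{\kappa_j}w_j\in\Omega,\qquad \kappa_j\in W\nu_j+\Lambda_0.$$
\par
Let $\gamma$ be the shortest element of $t^\lambda W$. Multiplying the above expressions, and appending an element of $W$, we write $\gamma$ as a word in allowed reflections and $\pi_1,\dots,\pi_k$, with each $\pi_j$ occurring once. By the deletion property \cite[\S5.8]{Hum} we may omit reflections until the word is reduced. Now replace each remaining $\sigma$ by $\nabla_\sigma$ and each $\pi_j$ by $x_{\kappa_j}w_j$, and apply the resulting operator to $1$. We obtain an element $b\in B$.
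\par
The hyperplanes separating $\mathfrak a$ from $\gamma\mathfrak a$ are those met by the open segment from $-p$ to $\lambda$. So the term of $b$ which contains every $\sigma$ is $ft^\lambda/e_\lambda$, where $f$ is a nonzero homogeneous polynomial of degree
$$\sum_{i,j}\chi_i(\kappa_j)_+=\sum_{i,j}\chi_i(\nu_j)_+=\sum_i\chi_i(\lambda)_+ .$$
The other terms lie in $Kt^{\gamma'(0)}$, with $\gamma'<\gamma$ in the Bruhat order. Here $\gamma'(0)\neq\lambda$ by the minimality of $\gamma$, and $\gamma'(0)$ arises from $\lambda$ by successive reflections towards $-p$. Thus $ft^\lambda/e_\lambda$ is the leading term. Lemma \ref{bound} gives $ft^\lambda\in Sx_\lambda$, and comparing degrees gives $ft^\lambda\in\C^\ast x_\lambda$.
\end{proof}

\subsection{Parameters\label{parameters}}
Let $u=(u_j)$ be finitely many $W$-invariant variables. Consider a $W$-stable multiset of pairs $(\chi_i,P_i)$ with $P_i\in S[u]$, such that each $P_i$ either equals $\chi_i-c_i$ or is divisible by no root. Replacing $S$ by $S[u]$ and $\ell_i$ by $P_i$, we define $x_\lambda(u)$, $A(u)$, $B(u)$, $\hat B(u)$ and $m_\lambda(u)$. It remains true that a root $\alpha$ divides $P_i$ only if $P_i=\chi_i=\pm\alpha$. Apart from $W$-stability, this is the only property of the $\ell_i$ used to prove Proposition \ref{basis} in the strongly invariant case. Hence the $m_\lambda(u)$ form a basis of $\hat B(u)$ over $S[u]$.
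\par
Suppose that a substitution $u_j\mapsto f_j\in J$ takes each $P_i$ to a power $\ell_i^{k_i}$, and let $X$ be defined by the $\ell_i$ with multiplicities $k_i$. The substitution is $W$-equivariant. It maps $B(u)$ onto $B$ and, by \eqref{mlambda}, $m_\lambda(u)$ to $m_\lambda$. Therefore
\begin{equation}B=\hat B\quad\Longrightarrow\quad\hat B(u)=B(u)+\sum_j(u_j-f_j)\hat B(u).\label{lift}\end{equation}

\begin{theorem}\label{hereditary}
Let $X'$ be defined by a $W$-stable submultiset $\sN'\subset\sN$. If $\Hilb^W_\mu(X)$ is flat, then so is $\Hilb^W_\mu(X')$.
\end{theorem}
\begin{proof}
Use one variable $u$, with $P_i=\ell_i$ on $\sN'$ and $P_i=\ell_i+u$ on $\sN\setminus\sN'$, and substitute $u\mapsto0$. Let $B'$ and $m'_\lambda$ refer to $X'$. Then $B(u)\subset B'[u]$. Iterating \eqref{lift} gives
$$\hat B(u)\subset B'[u]+u^kK[\Lambda][u]\qquad\text{for all }k,$$
so every coefficient of the polynomial $m_\lambda(u)$ lies in $B'$. By \eqref{mlambda} the top coefficient is $m_\lambda'$. Hence $B'$ contains a basis of $\hat B'$.
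\end{proof}

\subsection{Necessity of condition (L)}

\begin{theorem}\label{necessary}
Suppose that the multiplicity of each $\ell_i$ in $\sN$ exceeds the number of reflections which do not fix $\chi_i$. If $\Hilb^W_\mu(X)$ is flat, then {\rm(L)} holds.
\end{theorem}
\begin{proof}
The hypothesis passes to $(X_z,W_z)$. By Lemma \ref{central} we may assume that $X$ is central, and check (L) at $z=0$.
\par
Let $\bar S\subset S$ be generated by the $\chi_i$. Take $\chi\in\sN$, of multiplicity $k$, with stabiliser $W_\chi$. By Chevalley's theorem, $\bar S^{W_\chi}$ is generated over $\bar S^W$ in degrees not exceeding the number of reflections outside $W_\chi$. Thus $\chi^k=\sum_jf_jp_j$, with $p_j\in\bar S^{W_\chi}$, $f_j\in\bar S^W$ and $f_j(0)=0$. We include a term with $p_j=1$ and $f_j=0$. Put $P_{w\chi}=\sum_ju_jw(p_j)$, using new variables for each $W$-orbit in $\sN$. The pairs $(\chi,P_\chi)$, one for each distinct $\chi\in\sN$, are as in \S\ref{parameters}, so \eqref{lift} applies.
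\par
Give $S$ degree $0$, each $u_j$ degree $2$, and $t^\lambda$ degree $-\sum_\chi\chi(\lambda)$. This grading is $W$-invariant. The elements $x_\lambda(u)$ and $m_\lambda(u)$ are homogeneous of degree $\|\lambda\|=\sum_\chi|\chi(\lambda)|$. This is a $W$-invariant seminorm, which vanishes on $\Lambda$ exactly at the points of $\Lambda_0$, and is additive exactly on conformal sums.
\par
Suppose first that $\alpha(\Lambda_0)=2\Z$. Define a $W$-invariant character of $\Lambda_0$ by
$$\tau(\lambda)=\prod_{\beta\in W\alpha\cap R_+}(-1)^{\beta(\lambda)/2}.$$
For $\beta\in W\alpha\setminus\{\pm\alpha\}$ the integer $\beta(\alpha^\vee)$ is even and of modulus at most $1$. Hence $\tau(\alpha^\vee)=-1$. Projection onto degree $0$, followed by $t^\lambda\mapsto\tau(\lambda)$, is an equivariant ring homomorphism $\rho:A(u)[\delta^{-1}]\to S[\delta^{-1}]$. It maps $A(u)$, and therefore $B(u)$, into $S$. The degree $0$ part of $\hat B(u)$ is spanned by the $m_\lambda(u)$ with $\lambda\in\Lambda_0$, so elements of $\rho(\hat B(u))$ have poles only along $R_0$. Now $g_\alpha\in\hat B(u)$ by \eqref{galpha}, since $t^{\pm\nu}\in A(u)_{(\alpha)}$. Applying $\rho$ to \eqref{lift}, we find that
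$$2/\alpha\in S+\sum_jf_j\,S[\beta^{-1};\,\beta\in R_0].$$
On $\Lambda_0\otimes\C$ the $f_j$ vanish identically, while no root in $R_0$ does. So $2/\alpha$ restricts to a polynomial there, which is absurd.
\par
Suppose now that $|\alpha(\lambda)|\geq2$ for some $\alpha\in R_1$ and some indecomposable $\lambda$. Applying Lemma \ref{central} at a generic point of $\Lambda_0\otimes\C$, we may assume that $R=R_1$. Then $W$ fixes $\Lambda_0$, and $\|\cdot\|$ is a norm on $Q\otimes\R$. Call an indecomposable element \emph{large} if some root takes a value $\geq2$ on it. Among the finitely many large elements of $\lambda+Q$ with seminorm $\|\lambda\|$, we may assume that $\lambda$ has the greatest height. It is then dominant, so $e_\lambda$ has a multiple factor.
\par
We claim that $x_\lambda(u)$ occurs in no $m_\kappa(u)$ with $\kappa\neq\lambda$ and $\|\kappa\|\leq\|\lambda\|$. Otherwise \eqref{support} and convexity show that $\|\kappa\|=\|\lambda\|$, and that some root is $\geq2$ on $\kappa$. As $h(\kappa)>h(\lambda)$, the element $\kappa$ cannot be large, so it is a conformal sum $\kappa_1+\kappa_2$ with $\|\kappa_i\|>0$. Consider the reductive group with maximal torus $T$ and roots $\alpha^\vee$, and the tensor product of its irreducible representations with extremal weights $\kappa_1,\kappa_2$. It has the weight $\kappa$, hence also the weight $\lambda$. So $\lambda=\lambda_1+\lambda_2$ with $\lambda_i\in\conv W\kappa_i$, and
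$$\|\lambda\|\leq\|\lambda_1\|+\|\lambda_2\|\leq\|\kappa_1\|+\|\kappa_2\|=\|\lambda\|.$$
Thus $\lambda$ is decomposable, a contradiction which proves the claim.
\par
Apply \eqref{lift} to $m_\lambda(u)$, expand the second summand in the basis $m_\kappa(u)$, take the part of degree $\|\lambda\|$, and compare the coefficients of $x_\lambda(u)$. By the claim, some $b\in B(u)$ of degree $\|\lambda\|$ has coefficient $(1-f)/e_\lambda$, with $f\in S$ and $f(0)=0$. On the other hand, $b$ is an $S[u]$-linear combination of products of elements $\Theta_i(x_{\nu_i}(u))$, $\Theta_i\in\End_J(S)$. In degree $\|\lambda\|$, such a product contributes to $x_\lambda(u)$ only if $\lambda$ is a conformal sum of $W$-translates of the $\nu_i$. All but one $\nu_i$ then lie in $\Lambda_0$, and the corresponding factors have no poles. By \eqref{nilHecke}, the remaining factor has coefficients in $\delta^{-1}S$. Hence $(1-f)/e_\lambda\in\delta^{-1}S$, which is impossible.
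\end{proof}

For a single reflection no hypothesis on the multiplicities is needed.

\begin{proposition}\label{Z2}
If $W=\langle s_\alpha\rangle$ and $\Hilb^W_\mu(X)$ is flat, then {\rm(L)} holds.
\end{proposition}
\begin{proof}
Again we may take $X$ central and $z=0$. If $\alpha\in R_0$, then $s=s_\alpha$ fixes every $\chi_i$ and Theorem \ref{necessary} applies. Suppose that $\alpha\in R_1$ is positive and that $\lambda$ is indecomposable with $\alpha(\lambda)\geq2$. This time let $\|\nu\|=\sum_i|\chi_i(\nu)|$, counting multiplicities.
\par
We first dispose of elements $\nu$ with $\|\nu\|=1$. For such a $\nu$, one member $\chi$ of $\sN$ has $\chi(\nu)=\pm1$ and all others vanish on $\nu$. An indecomposable element on which $\chi$ does not vanish lies in $\pm\nu+\Lambda_0$, and likewise for $s\chi$ and $s\nu$. If $s\chi\neq\chi$, then $\chi-s\chi=\pm\alpha$, and we get $|\alpha(\lambda)|\leq1$, a contradiction. If $s\chi=\chi$, then $s\nu-\nu\in\Lambda_0$, so $s\nu=\nu$. The splitting $\Lambda=\Z\nu\oplus\ker\chi$ then gives $X=\C^2\times X'$, with $s$ acting trivially on $\C^2$, and $\lambda\in\ker\chi$. We can replace $X$ by $X'$. So assume that $\|\nu\|\geq2$ outside $\Lambda_0$.
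\par
If $\lambda\equiv\nu_1+\dots+\nu_k$ modulo $\Lambda_0$, with all $\nu_j\notin\Lambda_0$, then
$$\textstyle\sum_j\|\nu_j\|-\|\lambda\|\geq2(k-1).$$
Indeed, for $k\geq2$ two of the $\nu_j$ are not conformal. Replacing them by their sum lowers the left side by at least $2$, and by at least $4$ if this sum lies in $\Lambda_0$. The inequality follows by induction.
\par
The ring $B$ is generated over $S[\Lambda_0]$ by the $x_\nu$ and $(x_\nu-x_{s\nu})/\alpha$ with $\nu\notin\Lambda_0$. By the inequality, the coefficient of $x_\lambda$ in a product of $k$ such generators and an element of $S[\Lambda_0]$ has only terms of degree $\geq(k-1)-k=-1$. In $m_\lambda$ this coefficient is $\alpha^{-\alpha(\lambda)}$. Hence $m_\lambda\notin B$.
\end{proof}

We can now prove part (3) of the main theorem. Condition (L) does not depend on the multiplicities, and it holds for $W$ if and only if it holds for every $\langle s\rangle$. So (a) implies (b) and (c), by Lemma \ref{central} and Theorem \ref{sufficient}. Clearly (c) implies (d). Finally, (b) implies (a) by Proposition \ref{Z2}, and (d) implies (a) by Theorem \ref{necessary}. The same implications show that, for central $X$, it suffices to check (L) at $z=0$.

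\subsection{Smooth hypertoric varieties}

\begin{theorem}\label{smooth}
Let $X$ be smooth and strongly $W$-invariant. Then $\Hilb^W_\mu(X)$ is flat if and only if $\alpha(\Lambda_z)\neq2\Z$ whenever $\pm\alpha$ are the only roots vanishing at $z$.
\end{theorem}
\begin{proof}
Necessity follows from Lemma \ref{central} and Proposition \ref{Z2}. For the converse we may assume that $X$ is central. By smoothness, $\sN=\{\chi_1,\dots,\chi_d\}$ is part of a basis of the cocharacter lattice \cite[\S3]{BD}. Choose $\nu_j\in\Lambda$ with $\chi_i(\nu_j)=1$ for $i=j$ and $0$ otherwise. The indecomposable elements are those of $\pm\nu_j+\Lambda_0$. The reflection in a root of $R_1$ interchanges some $\chi_i\neq\chi_j$, so this root is $\pm(\chi_i-\chi_j)$. By Theorem \ref{sufficient}, it remains to show that $g_\alpha\in B$ when $\alpha(\Lambda_0)=2\Z$.
\par
Let $z$ be a generic common zero of $\alpha$ and of the $W$-invariant $\chi_i$. No further $\chi_j$, and no root other than $\pm\alpha$, vanishes at $z$. Hence $\alpha(\Lambda_z)=\Z$, which means that $\alpha(\nu_j)$ is odd for some $j$ such that $\chi_j$ is not invariant. Adding a multiple of $\alpha^\vee$ to $\nu_j$, we make $\alpha(\nu_j)=1$. Then $\chi_jg_\alpha=x_{\nu_j}\partial_\alpha(x_{-\nu_j})\in B$. There is a root $\beta=\chi_j-\chi_l\in R_1$ whose reflection interchanges $\chi_j$ and $\chi_l$, and it fixes $g_\alpha$. Therefore $g_\alpha=\partial_\beta(\chi_jg_\alpha)\in B$.
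\end{proof}

\begin{example}
For $G^\vee={\rm GL}_2$ and $V=\det$, the variety $X\simeq\C^2\times T^\ast\C^\ast$ is smooth and $\Lambda_0=\Z\alpha^\vee$. So even for smooth $X$ the Hilbert scheme need not be flat.
\end{example}

\section{Examples: simple gauge groups\label{examples}}

We assume that $G^\vee$ has no divisible roots. By Theorems \ref{represent} and \ref{BFN}, flatness then means that $\sM_C(G^\vee,V)\to\Hilb^W_\mu(X(G,V))$ is an isomorphism. We write $\varepsilon_i$ for the standard basis vectors.

\begin{proposition}\label{simple}
Let $G^\vee$ be simple and not symplectic, and let $V\neq0$ have no trivial summand. Then $\Hilb^W_\mu(X(G,V^{\oplus k}))$ is flat for all $k$ in exactly the following cases, up to isomorphism:
\begin{itemize}
\item[(i)] $G^\vee={\rm PGL}_2$;
\item[(ii)] $G^\vee={\rm PGL}_n$, and $V$ is a sum of adjoint representations;
\item[(iii)] $G^\vee={\rm SO}_m$ with $m\geq5$, and $V$ is a sum of standard representations.
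\end{itemize}
\end{proposition}
\begin{proof}
Here $\Lambda_0=0$, and (L) says that all indecomposable elements are minuscule. In the three cases these are conjugates of fundamental coweights of type $A$, or the $\pm\varepsilon_i$, so (L) holds.
\par
Conversely, assume (L), and let the rank be at least $2$. A primitive vector on a line cut out by weights of $V$ is indecomposable, so every such line contains a minuscule element of $\Lambda$. This excludes $G_2,F_4,E_8$. It also shows that if all roots are weights of $V$, then $G^\vee={\rm PGL}_n$. In types $E_6$, $E_7$ and $C_n$ ($n\geq3$) the group must be adjoint, so the short roots are weights. This excludes $E_6$ and $E_7$, and also $C_n$, where the short roots cut out the line through $\varepsilon_1$.
\par
In type $B_n$ the only minuscule lines are the axes, so $G^\vee={\rm SO}_{2n+1}$. Each weight hyperplane is spanned by the lines of the arrangement which it contains, so all weights are multiples of the $\varepsilon_i$. A weight $k\varepsilon_1$ with $k\geq2$ would bring with it $(k-1)\varepsilon_1+\varepsilon_2$. We are thus in case (iii).
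\par
In type $D_n$ ($n\geq4$), a nontrivial irreducible representation other than the standard one has among its weights the roots, or the half-spin weights, or the orbits of both $\varepsilon_1$ and $\varepsilon_1+\varepsilon_2+\varepsilon_3$. Each of these sets cuts out the line through a coroot, except for the half-spin weights when $n=4$. For $n=4$, triality leaves only the three $8$-dimensional representations, and any two of these together cut out such a line. So $V$ is a sum of standard representations and $\varepsilon_1\in\Lambda$, which is case (iii).
\par
In type $A_{n-1}$, let $\chi=(a_1,\dots,a_n)$, $\sum a_i=0$, be a weight which is not a multiple of a root. We may assume that $a_1a_2>0$. If $n=3$, or if $a_3,\dots,a_n$ are not all equal, then the translates of $\chi$ by permutations of $a_3,\dots,a_n$ cut out the line through $(a_2,-a_1,0,\dots,0)$, which is not minuscule. So $n\geq4$ and $a_3=\dots=a_n\neq0$. The same argument for the pair $a_3,a_4$ shows that $n=4$ and that $\chi$ is a multiple of $(1,1,-1,-1)$. Such weights cannot occur together with multiples of roots, as they would cut out the line through a coroot. If they occur alone, we argue as in type $B$ and obtain ${\rm SO}_6$. If all weights are multiples of roots, then each highest weight is $k\theta$, with $\theta$ the highest root. Here $k=1$, since $(k-1,1,0,\dots,0,-k)$ is also a weight. This is case (ii).
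\end{proof}

The last result shows that some lower bound on multiplicities is needed in Theorem \ref{necessary}. In this example (L) fails for $k\geq1$, because the coroots are indecomposable.

\begin{theorem}\label{SLn}
Let $G^\vee={\rm SL}_n$, $n\geq3$, and $V=(\C^n)^{\oplus k}$. Then $\Hilb^W_\mu(X(G,V))$ is flat if and only if $k\leq n-3$.
\end{theorem}
\begin{proof}
Let $q(x)=\prod_i(x-z_i)$. All polynomials in $x,y,w$ are taken modulo $q(x),q(y),q(w)$. Write $\int_xf=\sum_if(z_i)/q'(z_i)$ for the coefficient of $x^{n-1}$ in $f$. The pairing $\int_xfg$ on $S[x]/(q)$ is perfect. Define $U^\pm(x)$ by $U^+(z_i)=z_i^kt_i$ and $U^-(z_i)=t_i^{-1}$, so that $U^+(x)U^-(x)=x^k$.
\par
For ${\rm GL}_n$, condition (L) holds. Hence $\hat B=B$ in that case, and this ring is generated over $S$ by the coefficients of $U^\pm$, which are $W$-invariant. For ${\rm SL}_n$, the ring $\hat B$ is obtained by taking the part of degree $0$ in the $t_i$ and imposing $\sum z_i=0$ \cite[Prop.~3.18]{BFN}. So it is generated over $S$ by the coefficients of $U^+(x)U^-(y)$.
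\par
The polynomial $\Phi(x,y)=(x-y)U^+(x)U^-(y)$ has coefficients in $B$. Indeed, with $\delta'=\prod_{3\leq i<j}(z_i-z_j)$,
$$\int_x\int_yx^ay^b\Phi=\sum_{i\neq j}\frac{z_i^az_j^b(z_i-z_j)}{q'(z_i)q'(z_j)}\,x_{\varepsilon_i-\varepsilon_j}=-\frac{\partial_0\bigl(z_1^az_2^b\delta'x_{\varepsilon_1-\varepsilon_2}\bigr)}{(n-2)!}.$$
If $k\leq n-3$, then
$$\int_ww^{n-3-k}\Phi(x,w)\Phi(w,y)=U^+(x)U^-(y)\int_w(x-w)(w-y)w^{n-3},$$
and the last integral equals $-1$. Hence $B=\hat B$.
\par
By Theorem \ref{hereditary}, it remains to show that $B\neq\hat B$ for $k=n-2$. Make $C=\C[c]$ into a $J$-algebra by setting $q(x)=x^n-c$. Over $c\neq0$ the equations $t_i=z_i$ define an equivariant section of $X$. Since $z_i^n=z_j^n$, on this section
$$x_{\varepsilon_i-\varepsilon_j}=\frac{z_i^{n-1}}{z_j}=-\sum_{a+b=n-2}z_i^az_j^b\qquad(i\neq j).$$
These functions generate $A$ over $S$, so the section extends to an element of $F_X(C)$. By Proposition \ref{HilbB}, it maps $B^W$ into $\C[c]$. On the other hand, it maps $\int_x\int_yU^+(x)U^-(y)\in\hat B^W$ to
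$$\sum_i\frac{z_i^{n-1}}{nz_i^{n-1}}\cdot\sum_j\frac{1}{nz_j^n}=\frac1c.$$
Therefore $B\neq\hat B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beau} A. Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000), 541--549.

\bibitem{Bell} G. Bellamy, \emph{Coulomb branches have symplectic singularities}, Lett. Math. Phys. 113 (2023).

\bibitem{BD} R. Bielawski and A. Dancer, \emph{The geometry and topology of toric hyperk\"ahler manifolds}, Comm. Anal. Geom. 8 (2000), 727--760.

\bibitem{BF} R. Bielawski and L. Foscolo, \emph{Hypertoric varieties, $W$-Hilbert schemes, and Coulomb branches}, arXiv:2304.08125.

\bibitem{BDFRT} A. Braverman, G. Dhillon, M. Finkelberg, S. Raskin, and R. Travkin, \emph{Coulomb branches of noncotangent type}, arXiv:2201.09475.

\bibitem{BFN} A. Braverman, M. Finkelberg, and H. Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018), 1071--1147.

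\bibitem{Dem} M. Demazure, \emph{Invariants sym\'etriques entiers des groupes de Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

\bibitem{DG} R. Donagi and D. Gaitsgory, \emph{The gerbe of Higgs bundles}, Transform. Groups 7 (2002), 109--153.

\bibitem{HS} A. Hanany and M. Sperling, \emph{Algebraic properties of the monopole formula}, arXiv:1611.07030.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kly} D. Klyuev, \emph{Residue construction of quantized Coulomb branches}, arXiv:2608.01379.

\bibitem{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. 62 (1986), 187--237.

\bibitem{Ngo} B. C. Ng\^o, \emph{Le lemme fondamental pour les alg\`ebres de Lie}, Publ. Math. IH\'ES 111 (2010), 1--169.

\bibitem{Tel1} C. Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. 23 (2021), 3497--3520.

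\bibitem{Tel2} C. Teleman, \emph{Coulomb branches for quaternionic representations}, preprint, 2022.

\bibitem{WebK} B. Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\bibitem{Web} B. Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\bibitem{Wee} A. Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}

\end{document}
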